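# Mixing of Dyson Brownian motion on a Jordan curve with corners

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, at every inverse temperature, how long Dyson Brownian motion with $N$ particles on a piecewise analytic Jordan curve takes to mix from a typical initial configuration. The time scale depends only on the smallest exterior angle $\pi\theta$ and has a transition at the right angle. The mixing time is of exact order $1/N$ if and only if $\theta>1/2$. It is at least of order $(\log N)^2/N$ if $\theta=1/2$, and it equals $N^{-2\theta+o(1)}$ if $\theta\le 1/2$. The proof uses a local rigidity theorem for the Coulomb gas on an arbitrary chord-arc curve.

## 1 Introduction

### 1.1 Background

Dyson Brownian motion [9] is the reversible diffusion of the log-gas on the line or the circle. Zabrodin [21] proposed a version on a smooth contour. Guskov, Liu and Viklund [11] constructed it, for $\beta\ge1$, on every rectifiable Jordan curve $\Gamma$. For $C^\infty$ curves they proved exponential convergence to the Coulomb gas on $\Gamma$. They did not determine how the rate depends on the number of particles or on the curve.

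In equilibrium, the effect of the geometry has been studied in detail. For smooth curves the Loewner energy appears in the constant term of the free energy [8, 14]. For the determinantal gas in a domain with corners, each corner contributes a logarithmic term [13]. We show that corners affect the dynamics much more strongly: a single one can change the power of $N$ in the mixing time.

### 1.2 Main results

Let $\beta>0$. Let $\mu=\mu_N$ be the probability measure on unordered configurations $\boldsymbol z=\{z_1,\dots,z_N\}\subset\Gamma$ whose density with respect to arc length is proportional to $\prod_{i<j}|z_i-z_j|^\beta$. Let $(P_t)$ be the semigroup of the Dirichlet form
$$\mathcal E(F)=\frac12\int\sum_{i=1}^N|\partial_{s_i}F|^2\,d\mu,$$
closed from the symmetric Lipschitz functions, where $\partial_{s_i}$ is the tangential derivative. For $\beta\ge1$ collisions have capacity zero, and this is the process of [11, Section 2] with the labels forgotten. The mixing time from a typical configuration is defined by
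$$\mathrm{TV}_N(t)=\int\|P_t(\boldsymbol z,\cdot)-\mu\|_{\rm TV}\,\mu(d\boldsymbol z),\qquad t_N(\varepsilon)=\inf\{t:\mathrm{TV}_N(t)\le\varepsilon\}.$$

#### Mixing time

Suppose that $\Gamma$ consists of finitely many analytic arcs, analytic also at their endpoints. Suppose that they meet at corners with exterior angles $\pi\theta_p$, where $\theta_p\in(0,2)\setminus\{1\}$. Put $\theta=\min_p\theta_p$ and
$$\tau_N=\begin{cases}N^{-1},&\theta>1/2,\\ N^{-1}(\log N)^2,&\theta=1/2,\\ N^{-2\theta},&\theta<1/2.\end{cases}$$
An analytic curve is also allowed, with one marked point and $\theta=1$.

**Theorem 1.1 (Transition at the right angle).** *Let $\beta>0$ and $\varepsilon\in(0,1)$. There are $c,C>0$, depending on $\Gamma,\beta,\varepsilon$, such that for all large $N$,*
$$\begin{aligned}c\,\tau_N&\le t_N(\varepsilon)\le C\tau_N&&\text{if }\theta>1/2,\\ c\,\tau_N&\le t_N(\varepsilon)\le \tau_N\,e^{C(\log\log N)^5}&&\text{if }\theta\le1/2.\end{aligned}$$
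*In all cases the spectral gap is at most $C/\tau_N$.*

The lower bounds are proved in Sections 2 and 5, and the upper bounds in Sections 4 and 6.

**Remark 1.2.** The hydrodynamic limit of [11] is taken on the time scale $1/N$. The gas mixes on this scale exactly when every exterior angle exceeds $\pi/2$. This holds for every convex polygon, however sharp its corners are. It fails for the boundary of an L-shaped region.

#### Chord-arc curves

Let $\nu$ be harmonic measure on $\Gamma$ seen from infinity, and write $\#J$ for the number of particles in an arc $J$. The curve is *chord-arc* if the shorter arc between two points is at most a constant times as long as the chord. The next two results need no other regularity.

**Theorem 1.3 (Local rigidity).** *Let $\Gamma$ be chord-arc, $\beta>0$ and $q\ge1$. There is $C$ such that for all $N$ and every arc $I$ with $n=N\nu(I)\ge2$,*
$$\mu\Big(\sup_{\text{arcs }J\subset I}|\#J-N\nu(J)|>C\log^2n\Big)\le Cn^{-q}.$$

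**Proposition 1.4.** *Let $\Gamma$ be chord-arc, and let $r_N$ be the length of the longest arc of harmonic measure $1/N$. For large $N$ we have $t_N(\varepsilon)\ge c\,r_N^2$, and the spectral gap is at most $C/r_N^2$.*

Both are proved in Section 2.

### 1.3 Discussion

#### Why the right angle

Near a corner of exterior angle $\pi\theta$, an arc of length $r$ has harmonic measure about $r^{1/\theta}$. The $n$ particles nearest to the corner therefore occupy a length $r=(n/N)^\theta$. They should relax in time $r^2/n=N^{-2\theta}n^{2\theta-1}$. For $\theta>1/2$ the macroscopic scale is the slowest, and for $\theta<1/2$ the microscopic scale is. For $\theta=1/2$ charge has to diffuse through $\log N$ equally slow scales.

#### Earlier work

Mixing times, and even cutoff, are known for Dyson-type processes that have an explicit spectrum or positive curvature [5, 7, 16]. Neither is available here. At a corner the drift is discontinuous, and the Hessian of the Hamiltonian is not bounded below.

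Several of our tools have precedents. Ameur [1] used Lagrange polynomials for Coulomb gases, and the passage from polynomial bounds to discrepancy is classical [2]. Restoring convexity near equilibrium is an idea of Bourgade, Erdős and Yau [6]. The change of variables in Section 5 goes back to Johansson [12]. Lemma 4.1 combines the ideas of the spectral profile [10] and of weak Poincaré inequalities [20]. We use the estimate of the Grunsky coefficients from [13].

#### What remains open

Our upper bounds concern typical initial configurations. We do not bound the worst-case mixing time from above or the spectral gap from below. For $\theta\le1/2$ the two bounds in Theorem 1.1 differ by a factor $N^{o(1)}$.

## 2 Rigidity

In this section $\Gamma$ is chord-arc. The exterior conformal map is quasisymmetric on the circle [19, Chapter 5], so for arcs $J\subset I$,
$$C^{-1}(|J|/|I|)^C\le\nu(J)/\nu(I)\le C(|J|/|I|)^{1/C}.\tag{2.1}$$
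For $\zeta\in\Gamma$ and $r\le|\Gamma|$, the disc $B(\zeta,r)$ contains on each side of $\Gamma$ a point at distance at least $cr$ from $\Gamma$. Let $G$ be the Green function with pole at infinity, extended by zero, so that $\Delta G=2\pi\nu$. Jensen's formula and (2.1) give $G\le C\nu(B(\zeta,r))$ on $B(\zeta,r)$.

### 2.1 Lagrange polynomials

Put $W(z)=\prod_i(z-z_i)$ and $\ell_i(z)=W(z)/((z-z_i)W'(z_i))$.

**Lemma 2.1.** *For every arc $I$, with the convention $0/0=0$,*
$$\mathbb E_\mu\Big[\frac1{\#I}\sum_{z_i\in I}\frac1{|I|}\int_I|\ell_i(z)|^\beta|dz|\Big]\le1.$$

*Proof.* Label the particles at random. Given the others, $z_i$ has density proportional to $\prod_{j\ne i}|z-z_j|^\beta$. Hence $\mathbf 1_{z_i\in I}|I|^{-1}\int_I|\ell_i|^\beta$ and $\mathbf 1_{z_i\in I}$ have the same conditional expectation. On $\{z_i\in I\}$, the number $\#I$ is a function of the other particles. Divide by it and sum over $i$. ∎

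Fix an arc $I$ with midpoint $z_0$ and length $r$, and put $n=N\nu(I)$. Let $I_k$ be the concentric arc of length $\min(2^kr,|\Gamma|)$, for $k\ge0$ up to the first index with $I_k=\Gamma$. Put $n_k=N\nu(I_k)$.

**Proposition 2.2.** *Given $q\ge1$, there are $n_*$ and $C$ with the following property. Suppose that $n\ge n_*$ and that for all $k$,*
$$\#I_k\le n_k^2,\qquad \frac1{|I_k|}\int_{I_k}|\ell_i|^\beta|dz|\le n_k^q\,\#I_k\quad\text{for all }z_i\in I_k.\tag{2.2}$$
*Then $|\#J-N\nu(J)|\le C\log^2n$ for all arcs $J\subset I$. Moreover, $|\ell_i(z)|\ge1/2$ whenever $z_i\in I$ and $|z-z_i|\le rn^{-C}$.*

*Proof.* Put $\omega(z)=n(1+|z-z_0|/r)$ and $\omega_i=\omega(z_i)$. Since $\omega\ge n_*$, constants can be absorbed into powers of $\omega$. There is $b$ such that for every $\zeta\in\Gamma$, the disc $B(\zeta,r\omega(\zeta)^{-b})$ has $N\nu$-measure at most $1$, and $NG\le1$ on it.

$1^\circ$. *Upper bound.* For $a\ge1$ to be chosen, let $\mathsf M=\max_\Gamma|W|\omega^{-a}$. Let it be attained at $z_*$, and put $\omega_*=\omega(z_*)$. In each component of $\mathbb C\setminus\Gamma$, apply the maximum principle to $\log|W|-NG-a\log|z-\zeta_0|$. Here $\zeta_0\in B(z_0,r)$ lies in the other component, at distance at least $cr$ from $\Gamma$. This gives
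$$|W|\le\mathsf M\omega^{a+1}e^{NG}\quad\text{on }\mathbb C.\tag{2.3}$$
By Cauchy's estimate, for $\zeta\in\Gamma$ and $j=1,2$,
$$|W^{(j)}|\le\mathsf Mr^{-j}\omega(\zeta)^{a+jb+2}\quad\text{on }B(\zeta,\tfrac12r\omega(\zeta)^{-b}).\tag{2.4}$$

$2^\circ$. *Derivatives at the particles.* By (2.4), $|W|\ge\frac12\mathsf M\omega_*^a$ on an arc of length $r\omega_*^{-b-3}$ around $z_*$. Use (2.2) for the smallest $I_k$ that contains both this arc and $z_i$. Since $|W|\le2^kr|W'(z_i)||\ell_i|$ on $I_k$, we get
$$r|W'(z_i)|\ge\mathsf M\omega_*^a(\omega_*\omega_i)^{-b_1},$$
where $b_1\ge1$ does not depend on $a$. Choose $a=b_1$. Then $r|W'(z_i)|\ge\mathsf M\omega_i^{-a}$ for every $i$. By (2.4), there is $b_2\ge b+1$ such that
$$|W(z)|\ge\tfrac12|W'(z_i)||z-z_i|\quad\text{on }B(z_i,\epsilon_i),\qquad\epsilon_i=r\omega_i^{-b_2}.\tag{2.5}$$
This proves the assertion about $\ell_i$.

$3^\circ$. *Lower bound.* Put $u=\log|W|-NG-\log\mathsf M$. By (2.5), there is $a'$ such that $u\ge-a'\log\omega$ on each circle $\partial B(z_i,\epsilon_i)$. By (2.1),
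$$U(z)=\log n+\frac1{\nu(I)}\int_I\log\frac{|z-\zeta|}r\,\nu(d\zeta)=\log\omega(z)+O(1).$$
If $n\ge a'$, then $u+a'U$ is superharmonic away from the particles, and it tends to $+\infty$ at infinity. The minimum principle gives $u+a'U\ge-C$ outside the discs. Together with (2.3) and (2.5), this yields
$$|u(z)|\le C\log\omega(z)+\sum_i\log^+\frac{\epsilon_i}{|z-z_i|}.\tag{2.6}$$

$4^\circ$. *Discrepancy.* Let $J^+$ be the arc $J$ lengthened by $\eta=r(2n)^{-b}$ at both ends. By the chord-arc condition,
$$\operatorname{dist}(z,J)+\operatorname{dist}(z,\Gamma\setminus J^+)\ge c\,(\eta+\operatorname{dist}(z,\partial J)),$$
where $\partial J$ is the pair of endpoints. Regularized distances therefore give a smooth $f:\mathbb C\to[0,1]$, supported in $B(z_0,Cr)$, such that
$$f=1\text{ on }J,\qquad f=0\text{ on }\Gamma\setminus J^+,\qquad|\Delta f|\le C(\eta+\operatorname{dist}(z,\partial J))^{-2}.$$
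We have $\sum_if(z_i)-N\nu(f)=\frac1{2\pi}\int u\,\Delta f$. The first term in (2.6) contributes $O(\log^2n)$ to this integral. At most $Cn^2$ of the discs meet the support of $f$, and each contributes $O(\epsilon_i^2/\eta^2)=O(n^{-2})$. Hence $\#J\le N\nu(J)+C\log^2n$. Shortening $J$ instead gives the lower bound. ∎

*Proof of Theorem 1.3.* We may assume that $n$ is large. By Lemma 2.1, the second inequality in (2.2) holds for all $k$ outside an event of probability $\sum_kn_k^{-q}\le Cn^{-q}$. The first then follows by downward induction. It is trivial for $I_k=\Gamma$. If it holds from index $k$ on, Proposition 2.2 applied to $I_k$ gives
$$\#I_{k-1}\le n_{k-1}+C\log^2n_k\le n_{k-1}^2.$$
Thus (2.2) holds, and Proposition 2.2 applies to $I$. ∎

### 2.2 A general lower bound

In the stationary process, $\mathbb E(F(\boldsymbol Z_t)-F(\boldsymbol Z_0))^2\le2t\mathcal E(F)$. Comparing $(\boldsymbol Z_0,\boldsymbol Z_t)$ with an independent pair, we obtain
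$$\sup_b\mu(|F-b|\le\delta)\le\eta\quad\Longrightarrow\quad\mathrm{TV}_N(t)\ge1-\eta-2t\mathcal E(F)/\delta^2.\tag{2.7}$$
In this case also $\operatorname{Var}F\ge(1-\eta)\delta^2$, which bounds the spectral gap.

*Proof of Proposition 1.4.* Fix a large $n$ and an arc $I$ with $N\nu(I)=n$ and length $r\ge r_N$. Let $F=\sum_if(z_i)$, where $f$ is supported in $I_3$, $|\partial_sf|\le1/r$, and $\partial_sf=1/r$ on $I_1$. Theorem 1.3, applied to the arcs $I_k$, gives $\mathbb E_\mu\#I_3\le C_n$. So $\mathcal E(F)\le C_n/r^2$.

Let $\mathcal A$ be the event that (2.2) holds with $q=1$ and that $|F-b|\le\delta$. On $\mathcal A$ the arc $I$ contains a particle. Move the first one forward by arc length $sr$, where $0\le s\le n^{-C}$. This map adds $s$ to $F$ and is at most $n_1^2$-to-one. By Proposition 2.2 it multiplies the density by at least $2^{-\beta}$. Hence $\mu(\mathcal A)\le C_n\,\mu(|F-b-s|\le\delta)$. Summing over $s\in3\delta\mathbb N$ gives $\mu(\mathcal A)\le C_n\delta$. So (2.7) holds with $\eta=C/n+C_n\delta$. Choose $n$ large and then $\delta$ small. ∎

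For a curve with corners, $r_N\ge cN^{-\theta}$ by (3.1) below. This proves the lower bound in Theorem 1.1 for $\theta<1/2$.

## 3 Comparison with a log-concave measure

From now on $\Gamma$ is as in Theorem 1.1. By scaling we may assume that it has capacity $1$. We show that on a convex set of probability $1-o(1)$, the Hamiltonian is convex up to a small term that depends only on the particles near the corners. We write
$$L=(\log N)^7,\qquad\Lambda=(\log N)^3,\qquad S=(\log\log N)^5,\qquad\alpha=\tfrac12\min(\theta,1).$$

### 3.1 The conformal map

Let $\phi(\zeta)=\zeta+O(1)$ map $\{|\zeta|>1\}$ onto the exterior of $\Gamma$. Let $1\le|\zeta|,|\zeta'|\le2$. Let $\zeta_p$ be the corner preimage nearest to $\zeta$, and put $\delta=|\zeta-\zeta_p|$. Then
$$\begin{gathered}|\phi'(\zeta)|\asymp\delta^{\theta_p-1},\qquad|\phi^{(j)}(\zeta)|\le C_j\delta^{\theta_p-j},\\ |\phi(\zeta)-\phi(\zeta')|\asymp|\zeta-\zeta'|(\delta+|\zeta-\zeta'|)^{\theta_p-1}.\end{gathered}\tag{3.1}$$
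The first line is due to Lehman [15]. The second follows from the first by quasisymmetry and Koebe's theorem. The Grunsky matrix is defined by
$$\mathsf R(\zeta,\zeta')=-\log\frac{\phi(\zeta)-\phi(\zeta')}{\zeta-\zeta'}=\sum_{k,l\ge1}\frac{b_{kl}}{\sqrt{kl}}\zeta^{-k}\zeta'^{-l}.$$
By [18, Section 9.4] and [13, Theorem 1.7], it satisfies
$$\|(b_{kl})\|_{\ell^2\to\ell^2}\le\kappa<1,\qquad|b_{kl}|\le\frac C{\sqrt{kl}}\Big(\frac{k\wedge l}{k\vee l}\Big)^\alpha.\tag{3.2}$$

We work on $\mathbb T_N=\mathbb R/N\mathbb Z$, with $e(x)=e^{2\pi ix/N}$ and $\zeta_p=e(x_p)$. Let $d(x)=\min_p|x-x_p|$. For $0\le\sigma\le N/10$ put
$$d_\sigma=d+\sigma,\qquad D_\sigma(x,x')=d_\sigma(x)+d_\sigma(x')+|x-x'|,$$
$$\mathsf R_\sigma(x,x')=\mathsf R(e(x-i\sigma),e(x'-i\sigma)),\qquad\mathsf K_\sigma=\partial_x\partial_{x'}\mathsf R_\sigma.$$
Let $R_\sigma=\operatorname{Re}\mathsf R_\sigma$ and $\rho_\sigma(x)=R_\sigma(x,x)$. These functions have mean zero in each variable. By (3.1), $|\rho_\sigma^{(j)}|\le C_jd_\sigma^{-j}$ for $j\ge1$, and
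$$|\partial_x^j\partial_{x'}^k\mathsf K_\sigma|\le C_{jk}\,d_\sigma(x)^{\alpha-1-j}d_\sigma(x')^{\alpha-1-k}D_\sigma^{-2\alpha}.\tag{3.3}$$
For $|x-x'|\le d_\sigma(x)/2$, this follows by writing the difference quotient of $\phi$ as an average of $\phi'$. Otherwise it follows by estimating separately the two terms of
$$\frac{\phi'(\zeta)\phi'(\zeta')}{(\phi(\zeta)-\phi(\zeta'))^2}-\frac1{(\zeta-\zeta')^2}.$$
In particular,
$$\int|\mathsf K_L|\,dx'\le\frac C{d_L(x)},\qquad\iint|\mathsf K_L|\le C\log N,\qquad\iint|\nabla\mathsf K_L|\le\frac CL.\tag{3.4}$$

Write $\hat v_k=N^{-1}\int v(x)e(-kx)\,dx$ and $\bar v=\hat v_0$. Let $\Pi_n$ be the projection onto the frequencies $|k|\le n$, and put $\mathsf s(x)=\frac N\pi\sin\frac{\pi x}N$. Define
$$\mathcal Q_0(v,v)=2\pi^2\sum_k|k||\hat v_k|^2=\frac12\iint\frac{(v(x)-v(x'))^2}{\mathsf s(x-x')^2},$$
$$\mathcal K(u,v)=\iint\operatorname{Re}\mathsf K_L(x,x')\,u(x)v(x'),\qquad\mathcal Q=\mathcal Q_0+\mathcal K,\qquad\mathcal L(v)=\Big(1-\frac\beta2\Big)\int\rho_L'v.$$
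By (3.2),
$$|\mathcal K(v,v)|\le2\pi^2\kappa\sum_k|k|e^{-4\pi L|k|/N}|\hat v_k|^2.\tag{3.5}$$

### 3.2 Coordinates

Parametrize $\Gamma$ by $z(x)=\phi(e(x))$ where $d(x)\ge1$. On each unit interval adjacent to a corner, let $z$ traverse the same arc as $\phi\circ e$, but at constant speed. Near $x_p$ we then have $|z'|\asymp N^{-\theta_p}(1+d)^{\theta_p-1}$.

Let $\tilde R(x,x')=-\log(|z(x)-z(x')|/|e(x)-e(x')|)$. In the coordinates $z_i=z(y_i)$, the measure $\mu$ has density proportional to $e^{-H}$, where $H=H_0+\tilde J$ and
$$H_0=-\beta\sum_{i<j}\log|e(y_i)-e(y_j)|,\qquad\tilde J=\frac\beta2\sum_{i,j}\tilde R(y_i,y_j)+\Big(1-\frac\beta2\Big)\sum_i\tilde R(y_i,y_i).$$
Define $J_\sigma$ in the same way as $\tilde J$, with $R_\sigma$ in place of $\tilde R$.

Label the particles so that $y_1<\dots<y_N<y_1+N$, and put $w_i=y_i-i$. We identify a vector such as $w$ with the step function equal to $w_i$ on the cell $|x-i|<1/2$. A cyclic relabelling changes $\bar w$ by $1$, so each configuration has exactly one labelling with $0\le\bar w<1$. Define the convex set
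$$\Omega_A=\{y:\ |\bar w|\le A\log^2N,\ \ |w_i-w_j|\le A\log^2(L+D_0(i,j))\text{ for all }i,j\}.$$

Let $\xi=\sum_i\delta_{y_i}-dx$, and let $h$ be a primitive of $\xi$. Note that $w_j-w_i=-\xi((y_i,y_j])$. Apply Theorem 1.3 to $\Gamma$ and to the arcs of harmonic measure $2^kL/N$ centred at the corners. This shows that for a large fixed $A$,
$$\mu(\Omega)\to1,\qquad\text{where }\Omega=\Omega_A\cap\{0\le\bar w<1\}.$$
Conversely, for any fixed $A$, we have on $\Omega_A$
$$|w_i|\le C\log^2N,\qquad|h(x)-h(x')|\le C\log^2(L+D_0(x,x')).\tag{3.6}$$

### 3.3 The reference Hamiltonian

Put $H^*=H_0+\frac\beta2\mathcal K(w,w)+\mathcal L(w)$ and $\Psi=H-H^*$.

**Proposition 3.1.** *Fix $A$ and $\epsilon>0$. On $\Omega_A$ we have $|\Psi|\le CS$. If $y,y'\in\Omega_A$ have the same particles in $\{d\le N^\epsilon\}$, then $\Psi(y)-\Psi(y')=o(1)$, uniformly.*

*Proof.* $1^\circ$. *Clearing the corners.* Move the particles with $|y_i-x_p|<2$ to $x_p+2$, one at a time, and call the result $y^\circ$. There are $O(\log^2L)$ moves. Coinciding points are harmless in $\tilde J$ and $J_\sigma$, and $\tilde J(y^\circ)=J_0(y^\circ)$.

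A move from $b$ to $b'$ changes $\tilde J$ by $\beta\sum_jg(y_j)$, plus a bounded term depending only on $b$ and $b'$. Here $g=\tilde R(b',\cdot)-\tilde R(b,\cdot)$. By (3.1), $g$ is bounded, and
$$|g'(x)|\le C(1+d(x))^{\alpha-1}|x-x_p|^{-2\alpha}\qquad\text{for }|x-x_p|\ge3.$$
Also $\int g=O(1)$, because the potential of $\nu$ is constant on $\Gamma$ and $z$ differs from $\phi\circ e$ only on the unit intervals at the corners. Integrate by parts on $\{|x-x_p|\ge3\}$ and use (3.6). This gives $\int g\,d\xi=O(\log^2L)$. Hence $\tilde J(y)-\tilde J(y^\circ)=O(\log^4L)$. The region $|x-x_p|>N^\epsilon$ contributes $O(N^{-c})$.

$2^\circ$. *Moving to an equipotential.* Now let $h$ refer to $y^\circ$. The kernels have mean zero in each variable, so for $\sigma>0$,
$$\sum_{i,j}R_\sigma(y_i^\circ,y_j^\circ)=-\frac12\iint\operatorname{Re}\mathsf K_\sigma(x,x')\,(h(x)-h(x'))^2.$$
No particle is within distance $2$ of a corner, so the bound (3.6) on $h$ gains a factor $\min(1,D_0)$. We have $\partial_\sigma\mathsf K_\sigma=-i(\partial_x+\partial_{x'})\mathsf K_\sigma$. By (3.3), for $\sigma\le L$ the $\sigma$-derivative of the sum is at most
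$$C\iint d_\sigma(x)^{\alpha-2}d_\sigma(x')^{\alpha-1}D_\sigma^{-2\alpha}\min(1,D_\sigma)^2\log^4(L+D_\sigma)\le C\sigma^{\alpha-1}(1+\sigma)^{-\alpha}\log^4L.$$

The diagonal sum equals $\int\rho_\sigma\,d\xi$, and $|\partial_x\partial_\sigma\rho_\sigma|\le Cd_\sigma^{-2}$. Cut the circle midway between the corners, and on each piece integrate by parts against $h-h(x_p)$. This gives the same bound for its $\sigma$-derivative, up to boundary terms of size $O(N^{-1}\log^2N)$.

Integrating over $0<\sigma\le L$ gives $J_0(y^\circ)-J_L(y^\circ)=O(\log^5L)=O(S)$. The regions $D_0>N^\epsilon$ and $d>N^\epsilon$ contribute $O(N^{-c})$ to these integrals. The remaining parts depend only on the particles in $\{d\le N^\epsilon\}$.

$3^\circ$. *Linearization.* Let $y^\circ(x)=y_i^\circ$ on the $i$th cell. Then
$$\sum_{i,j}R_L(y^\circ_i,y^\circ_j)=\iint\Big(\int_x^{y^\circ(x)}\!\!\int_{x'}^{y^\circ(x')}\operatorname{Re}\mathsf K_L\Big)dx\,dx'=\mathcal K(w,w)+O\Big(\frac{\log^6N}L\Big).$$
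Here we used (3.4) and (3.6). We also used that $y^\circ(x)-x-w(x)$ is the sum of a sawtooth with mean zero on each cell and a bounded function supported on $O(\log^2L)$ cells. In the same way, $\sum_i\rho_L(y_i^\circ)=\int\rho_L'w+o(1)$. So $J_L(y^\circ)=H^*-H_0+o(1)$, and both assertions follow. ∎

For $v\in\mathbb R^N$ let $\check v_k=N^{-1}\sum_jv_je(-kj)$, so that $\hat v_k=\check v_k\sin(\pi k/N)/(\pi k/N)$. Put
$$\|v\|_*^2=\sum_{|k|\le N/2}(1+\min(|k|,N/\Lambda))|\check v_k|^2,\qquad|v|_y^2=\sum_i|z'(y_i)|^2v_i^2.$$
The second norm is the metric that defines $\mathcal E$. The $L^r$ norms below use the normalized measure $dx/N$.

**Lemma 3.2.** *On $\Omega_A$, for large $N$:*

1. $\operatorname{Hess}(H^*+\bar w^2)(v,v)\ge c\|v\|_*^2$.
2. $|v|_y^2\le(\log N)^CN^{-\min(1,2\theta)}\|v\|_*^2$.
3. *If $\theta>1/2$, there are $r<\infty$ and $c>0$ such that $|v|_y^2\le CN^{-1}\|v\|_{L^r}^2$. Moreover, $\|v\|_{L^r}^2\le Cn^{-c}\|v\|_*^2$ whenever $\Pi_nv=0$ and $1\le n\le N^c$.*

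*Proof.* The Hessian of $H_0$ is $\beta\sum_{i<j}(v_i-v_j)^2/\mathsf s(y_i-y_j)^2$. Discard the pairs with $|i-j|<\Lambda$. By (3.6), what remains is at least $\beta(1-o(1))\sum_k\lambda_k|\check v_k|^2$, where
$$\lambda_k=\frac{2\pi^2}N\sum_{\Lambda\le j\le N-\Lambda}\frac{\sin^2(\pi kj/N)}{\sin^2(\pi j/N)}.$$
The sum over all $0<j<N$ equals $|k|(N-|k|)$, and each term is at most $k^2$. So $\lambda_k\ge2\pi^2|k|(1-3\Lambda|k|/N)$. For $|k|\ge N/(6\Lambda)$, the terms with $j\le20\Lambda$ give $\lambda_k\ge cN/\Lambda$. Now compare with (3.5). For $|k|\le N/\log^5N$ use $\kappa<1$. For larger $k$ the exponential factor is at most $e^{-\log^2N}$. This proves (1).

For (2), we have $\|v\|_\infty^2\le C\Lambda\|v\|_*^2$. Each unit interval holds $O(\log^2N)$ particles, and $\int|z'|^2\le CN^{-\min(1,2\theta)}\log N$.

For (3), choose $q>1$ with $2q(1-\theta)<1$. Then $N^{-1}\sum_i(N|z'(y_i)|)^{2q}\le C$ by (3.6). Hölder's inequality gives the first bound with $r=2q/(q-1)$. The Hausdorff–Young and Hölder inequalities give the second, with the constant $\big(\sum_{n<|k|\le N/2}\min(|k|,N/\Lambda)^{-q}\big)^{1/q}$. ∎

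Let $\mu^*$ be the probability measure on $\Omega$ with density proportional to $e^{-H^*-\bar w^2}$. By Proposition 3.1,
$$e^{-CS}\mathbf 1_\Omega\,\mu\le\mu^*\le e^{CS}\mu.\tag{3.7}$$

## 4 The upper bound for arbitrary angles

We first show that inequalities on a set of large probability suffice for mixing from a typical configuration. We then apply this to $\mu^*$.

### 4.1 A mixing criterion

**Lemma 4.1.** *Let $\mathcal A$ be a set of configurations. Suppose that for all $g$ in the domain of $\mathcal E$,*
$$\inf_c\mu((g-c)^2\mathbf 1_{\mathcal A})\le T_0\,\mathcal E(g),\tag{4.1}$$
*and that for each $j\ge1$,*
$$\mu(g^2\mathbf 1_{\mathcal A})\le2^{-j}T_j\,\mathcal E(g)\quad\text{whenever }\mu(g\ne0)\le e^{-2^j}.\tag{4.2}$$
*Put $\mathcal T=\sum_{j\ge0}T_j$. Then $\mathrm{TV}_N(t)\le C(\mu(\mathcal A^c)+\sqrt{\mathcal T/t})$, with an absolute constant $C$.*

*Proof.* Let $f$ be a bounded probability density, and put $f_s=P_sf$ and $b_j=e^{2^j}$. Define
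$$g_0=f_s\wedge4b_1,\qquad g_j=\big(\sqrt{f_s\wedge4b_{j+1}}-\sqrt{b_j}\big)_+.$$
Let $\Theta_j(0)=\Theta_j'(0)=0$ and $\Theta_j''(u)=(4u)^{-1}\mathbf 1_{[b_j,4b_{j+1}]}(u)$. Then $0\le\Theta_j(u)\le2^ju$ and $\frac d{ds}\mu(\Theta_j(f_s))=-\mathcal E(g_j)$. Hence $\int_0^\infty\mathcal E(g_j)\,ds\le2^j$. In the same way, $\int_0^\infty\mathcal E(g_0)\,ds\le4b_1$.

We have $\mu(g_j\ne0)\le1/b_j$, and $f_s\le4g_j^2$ where $4b_j\le f_s<4b_{j+1}$. So for some $c\in[0,4b_1]$,
$$\tfrac12\|f_s-1\|_1\le\|f_s-c\|_1\le\sqrt{T_0\mathcal E(g_0)}+4\sum_{j\ge1}2^{-j}T_j\mathcal E(g_j)+\mu\big((f_s+4b_1)\mathbf 1_{\mathcal A^c}\big).$$
The left side decreases in $s$. Average over $s\in[0,t]$. Then take $f=\mathbf 1_B/\mu(B)$, and sum with weights $\mu(B)$ over the cells $B$ of a finite partition. The weighted sum of the functions $f_s$ is $1$. Since $\mathrm{TV}_N(t)$ is the supremum over finite partitions of $\frac12\sum_B\mu(B)\|f_t-1\|_1$, the claim follows. ∎

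We verify the hypotheses as follows. Let $\mu(\mathcal A)\ge1/2$, and let $m$ be a probability measure with $m\ge C_0^{-1}\mathbf 1_{\mathcal A}\mu$ and $m\le C_0\mu$. Suppose that
$$\operatorname{Ent}_m(g^2)\le\tau\,\mathcal E(g)+\Delta\,m(g^2).\tag{4.3}$$

- (a) If $\Delta=0$, then (4.1) holds with $T_0=C_0\tau$.
- (b) If $2^j\ge2(\Delta+\log C_0)$, then (4.2) holds with $T_j=2C_0\tau$. Indeed, $\operatorname{Ent}_m(g^2)\ge m(g^2)\log(1/m(g\ne0))$.
- (c) Inequality (4.1) implies (4.2) with $T_j=2^{j+3}T_0$, because $g$ vanishes on a part of $\mathcal A$ of measure at least $1/3$.

**Lemma 4.2.** *Let $m\propto e^{-\Phi}$ on a convex set, with $\operatorname{Hess}\Phi\ge\mathfrak q_1$ for a positive definite quadratic form $\mathfrak q_1$. Let $\mathfrak q_2\ge0$ be a quadratic form with $\mathfrak q_2(x-x_0)\le\Delta$ on the set. Then*
$$\operatorname{Ent}_m(g^2)\le4m(|\nabla g|^2)+2\Delta\,m(g^2),$$
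*where the gradient and its norm are taken in the metric $\mathfrak q_1+\mathfrak q_2$.*

*Proof.* Put $U=\frac12\mathfrak q_2(x-x_0)$. Apply the Bakry–Émery inequality on a convex set [3, 4] to the measure proportional to $e^{-U}m$ and the function $ge^{U/2}$. Then use $0\le U\le\Delta/2$ and $|\nabla U|^2\le\Delta$. ∎

### 4.2 Application to the reference measure

Apply Lemma 4.2 to $\mu^*$ with $\mathfrak q_1=c\|\cdot\|_*^2$ and $\mathfrak q_2=0$. By Lemma 3.2 and (3.7), this gives (4.3) with $\Delta=0$ and $\tau=N^{-\min(1,2\theta)}e^{CS}$. By (a)–(c), the set $\mathcal A=\Omega$ satisfies (4.1) and (4.2) with all $T_j\le N^{-\min(1,2\theta)}e^{C'S}$.

For $2^j\ge N^4$ take $\mathfrak q_2=2^{j/2}\|\cdot\|_*^2$ instead. Since $\|w\|_*^2\le N^{3/2}$ on $\Omega$, (b) gives
$$T_j\le2^{-j/2}e^{CS}\qquad\text{for }2^j\ge N^4.\tag{4.4}$$
Hence $\mathcal T\le N^{-\min(1,2\theta)}e^{C''S}$. By Lemma 4.1, this proves the upper bound in Theorem 1.1 for $\theta\le1/2$.

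## 5 Smooth deformations

In this section we compute the change of $H$ under deformations that fix the particles near the corners, and deduce the remaining lower bounds.

Fix $\epsilon>0$. Call a function $v$ on $\mathbb T_N$ *admissible* if it vanishes on $\{d\le N^\epsilon\}$, $\|v\|_\infty\le\log N$, and $|v^{(j)}|\le N^{o(1)}d^{-j}$ for $j\le3$. Put $y^v_i=y_i+v(y_i)$. For large $N$, the map $y\mapsto y^v$ sends $\Omega_A$ into $\Omega_{2A}$.

**Lemma 5.1.** *Uniformly for $y\in\Omega_A$ and admissible $v$, we have $\prod_i(1+v'(y_i))=1+o(1)$ and*
$$H(y^v)-H(y)=\beta\mathcal Q(w,v)+\tfrac\beta2\mathcal Q(v,v)+\mathcal L(v)+o(1).$$

*Proof.* Write $d_\epsilon=d_{N^\epsilon}$ and $D_\epsilon=D_{N^\epsilon}$. Since $\int v'=0$, integration by parts and (3.6) give $\sum_i\log(1+v'(y_i))=O(N^{-\epsilon+o(1)})$.

By Proposition 3.1, $\Psi$ changes by $o(1)$. On the $i$th cell, $v(y_i)=v(x)+O(N^{o(1)}/d_\epsilon(x))$. By (3.4), $H^*-H_0$ therefore changes by $\beta\mathcal K(w,v)+\frac\beta2\mathcal K(v,v)+\mathcal L(v)+o(1)$.

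It remains to treat $H_0(y^v)-H_0(y)=\frac\beta2\sum_{i\ne j}Y(y_i,y_j)$, where
$$Y(x,x')=-\log\frac{|e(x+v(x))-e(x'+v(x'))|}{|e(x)-e(x')|}=-Y_1+\tfrac12Y_2+Y_3.$$
Here
$$Y_1=\frac\pi N(v(x)-v(x'))\cot\frac{\pi(x-x')}N,\qquad Y_2=\frac{(v(x)-v(x'))^2}{\mathsf s(x-x')^2},$$
and $Y_3$ is the remainder. We have $|Y_k|\le N^{o(1)}D_\epsilon^{-k}$. Each of up to two derivatives in $x$ or $x'$ multiplies this bound by $1/d_\epsilon(x)$ or $1/d_\epsilon(x')$.

The diagonal terms $Y(y_i,y_i)=-\log(1+v'(y_i))$ sum to $o(1)$, so we may include them. Write $\sum_i\delta_{y_i}=dx+\xi$ in both variables, and integrate by parts against $\xi$. We have $\iint Y_1=0$ and $\frac12\iint Y_2=\mathcal Q_0(v,v)$, so
$$\sum_{i,j}Y(y_i,y_j)=\mathcal Q_0(v,v)-2\int g\,d\xi+O(N^{-\epsilon+o(1)}),$$
where $g(x)=\int Y_1\,dx'=-\int\log|e(x)-e(x')|\,v'(x')\,dx'$. Finally $\int|g''|\le N^{-\epsilon+o(1)}$, and likewise for the supremum of $|g''|$ over windows of length $N^{o(1)}$. Taylor expansion on each cell gives $\int g\,d\xi=\int g'w+o(1)=-\mathcal Q_0(w,v)+o(1)$. ∎

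*Proof of the lower bounds for $\theta\ge1/2$.* Put a corner with $\theta_p=\theta$ at $x_p=0$. Let $f_0$ be smooth and supported in $[1/4,1/2]$, with $\int f_0'^2=1$. We use $F=\sum_if(y_i)$ and an admissible $v$, chosen as follows.

- If $\theta>1/2$, take $f(x)=f_0(x/n)$ and $v(x)=f_0'(x/n)$, with $n=cN$ and $c$ small.
- If $\theta=1/2$, put $u=\log|x|/\log N$, and take $f=\frac12\operatorname{sgn}(x)f_0(u)/\sqrt{\log N}$ and $v=\sqrt{\log N}f_0'(u)$.

In both cases $\int f'v=1$ and $\mathcal Q_0(v,v)\le C$. By Theorem 1.3, an interval of length at least $\Lambda$ holds on average at most a constant times its length in particles. Hence
$$\mathcal E(F)\le\frac CN+C\int\frac{\sup_{|x'|\asymp|x|}f'(x')^2}{|z'(x)|^2}\,dx\le\frac C{\tau_N}.$$
For $\theta=1/2$ this uses $|z'|^{-2}\asymp N|x|$ and $f'^2\le Cx^{-2}\log^{-3}N$.

For $|s|\le1$, let $\mathcal J_s(y)=e^{H(y)-H(y^{sv})}\prod_i(1+sv'(y_i))$. This is the factor by which the map $y\mapsto y^{sv}$ multiplies $\mu$-volume. On $\Omega$, Lemma 5.1 gives $\mathcal J_s\mathcal J_{-s}\ge c$, and hence $\mathcal J_s+\mathcal J_{-s}\ge c'$. Also $F(y^{sv})=F(y)+s+o(1)$ on $\Omega$. So the images of $\Omega\cap\{|F-b|\le\delta\}$ for $s\in3\delta\mathbb Z\cap[-1,1]$ are disjoint. It follows that $\mu(|F-b|\le\delta)\le C\delta+o(1)$ uniformly in $b$, and (2.7) applies. ∎

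This completes the proof of the lower bounds and of the spectral gap estimate in Theorem 1.1.

## 6 The sharp upper bound for $\theta>1/2$

We now remove the factor $e^{CS}$ from Section 4. We split off the frequencies up to
$$M=\lfloor e^{S^2}\rfloor=N^{o(1)},$$
and show that they are essentially Gaussian and independent of the rest. The remaining frequencies relax fast enough to absorb the loss.

### 6.1 Vector fields for the low frequencies

Put $\|u\|^2=\mathcal Q_0(u,u)+\bar u^2$. Let $K$ be the operator on $H^{1/2}$ that satisfies $\mathcal K(u,v)=\mathcal Q_0(Ku,v)$, kills constants, and has values of mean zero. By (3.5), $\|K\|\le\kappa$. A Fourier computation gives
$$\pi(Ku)'(x)=\int\operatorname{Im}\mathsf K_L(x,x')\,u(x')\,dx'.$$
For a real trigonometric polynomial $a$ of degree at most $M$, let $u_a$ be the solution of
$$u_a=a-(1-\Pi_M)Ku_a.$$
Then $\Pi_Mu_a=a$ and $\|u_a\|\le C\|a\|$. Since $(1+K)u_a$ has degree at most $M$,
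$$\mathcal Q(u_a,w)=0\quad\text{whenever }\Pi_Mw=0.\tag{6.1}$$

Conjugate $K$ by the Fourier weight $\max(1,|k|/M)^\eta$. By (3.2) and Schur's test with the weights $k^{-1/2}$, its norm changes by $O(\eta)$. So for a small fixed $\eta>0$, the weighted norm of $u_a$ is also at most $C\|a\|$. Consequently
$$\|u_a\|_\infty\le C\sqrt{\log M}\,\|a\|,\qquad|u_a(x)-u_a(x')|\le C(M|x-x'|/N)^\eta\|a\|.\tag{6.2}$$
Write $u_a=(a+\Pi_MKu_a)-Ku_a$. Then (3.3) gives $|u_a^{(j)}|\le N^{o(1)}\|a\|\,d_L^{-j}$ for $j\le3$.

Let $\chi_p(x)=\chi(\log|x-x_p|/\log N)$, where $\chi$ is smooth, $0\le\chi\le1$, $\chi=1$ on $(-\infty,1/4]$ and $\chi=0$ on $[1/2,\infty)$. Then $\mathcal Q_0(\chi_p,\chi_p)\le C/\log N$. The Fourier coefficients of $\chi_p$ beyond $N/\Lambda$ decay faster than any power of $N$, so
$$|\mathcal Q(\chi_p,w)|\le C(\log N)^{-1/2}\|w\|_*\qquad\text{for }w\in\mathbb R^N.\tag{6.3}$$
Define
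$$v_a=u_a\Big(1-\sum_p\chi_p\Big)=u_a-\sum_pu_a(x_p)\chi_p-e_a.$$
By (6.2), the remainder satisfies $\|e_a\|_\infty\le N^{-c}\|a\|$. Also $|e_a''|\le N^{o(1)}\|a\|d_L^{-2}$. For any smooth $f$, representing $\mathcal Q_0$ by second differences gives
$$|\mathcal Q_0(f,w)|\le C\Big(\int|f|\int|f''|\Big)^{1/2}\|w\|_\infty.$$
Apply this to the $O(\log N)$ dyadic pieces of $e_a$ and of $\chi_p$, and use (3.4). We obtain
$$|\mathcal Q(e_a,w)|\le N^{-c}\|a\|\|w\|_\infty,\qquad|\mathcal Q(\chi_p,w)|\le C\log N\,\|w\|_\infty,\tag{6.4}$$
and the same bounds hold for $\mathcal Q_0$. In particular $\|v_a\|\le C\|a\|$. Finally, $\|\Pi_Mv_a-a\|\le N^{-1/3}\|a\|$, because $v_a=u_a$ where $d\ge N^{1/2}$.

### 6.2 A product structure

Let $w^*$ be the mean of $w$ under $\mu^*$. Define the convex sets
$$B=\{a:\ |\bar a|\le2,\ \ \|u_a\|_\infty\le\log N,\ \ |u_a(x_p)|\le(\log N)^{1/5}\ \ \forall p\},$$
$$\Sigma=\{y\in\Omega_{2A}:\ \Pi_M(w-w^*)=0,\ \ |\mathcal Q(\chi_p,w-w^*)|\le(\log N)^{-2/5}\ \ \forall p\}.$$
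For $a\in B$ we have $\|a\|\le C\sqrt M\log N$, so $v_a$ is admissible with $\epsilon=1/4$. Put $T(a,y)=y^{v_a}$.

**Proposition 6.1.** *For large $N$, the map $T$ is injective on $B\times\Sigma$. Its image covers a set of configurations of probability $1-o(1)$, with bounded multiplicity. The pull-back of $\mu$ has density proportional to*
$$(1+o(1))\,e^{-\varphi(a)}e^{-H(y)},$$
*where $\varphi$ is a quadratic polynomial with $\operatorname{Hess}(\varphi+\bar a^2)\ge c\|\cdot\|^2$.*

*Proof.* $1^\circ$. *Inversion.* Fix $y'\in\Omega_{4A}$. For $\|a\|\le M\log^2N$, let $y=(\mathrm{id}+v_a)^{-1}y'$, and put $\Phi(a)=\Pi_M(w-w^*)$, where $w$ belongs to $y$. We have $|v_a'|\le N^{-1/4+o(1)}$ and $|y_i-i|\le N^{o(1)}$. Hence
$$D\Phi(\dot a)=-\Pi_M\Big(\frac{v_{\dot a}(y_i)}{1+v_a'(y_i)}\Big)_i=-\dot a+O(N^{-1/5})\|\dot a\|.$$
So $\Phi$ is injective, and therefore $T$ is injective. Up to a constant factor, the Jacobian of $T$ is $\det(-D\Phi)\prod_i(1+v_a'(y_i))=1+o(1)$. On the image of $T$ we have $|\bar w|\le4$, which bounds the multiplicity.

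$2^\circ$. *The image.* The logarithmic Sobolev inequality for $\mu^*$ gives Gaussian concentration. By (3.7), every linear functional $\lambda$ with $|\lambda(v)|\le\|v\|_*$ satisfies
$$\mu\big(\Omega\cap\{|\lambda(w-w^*)|\ge t\}\big)\le2e^{CS-ct^2}.$$
For $y'\in\Omega$ put $a'=\Pi_M(w'-w^*)$. Apply this bound with $t=(\log N)^{1/20}$ to the functionals
$$u_{a'}(x_p),\qquad\mathcal Q(\chi_p,w'-w^*),\qquad\mathcal Q(\chi_p,v_{a'}).$$
Apply it also with $t=(\log N)^{3/4}$ to $u_{a'}(x)$, for $x$ in a grid of mesh $1/N$. By (6.2) and (6.3), with probability $1-o(1)$,
$$\begin{gathered}|u_{a'}(x_p)|\le\tfrac12(\log N)^{1/5},\qquad\|u_{a'}\|_\infty\le\tfrac12\log N,\\ |\mathcal Q(\chi_p,w'-w^*)|+|\mathcal Q(\chi_p,v_{a'})|\le\tfrac12(\log N)^{-2/5}.\end{gathered}$$
Also $|\bar a'|\le1$. Since $\Phi(0)=a'$, the map $\Phi$ has a zero at some $a=a'+O(N^{-1/6})$, and $a\in B$. The corresponding $y$ lies in $\Omega_{2A}$ and satisfies $\|w'-w-v_{a'}\|_\infty\le N^{-1/7}$. By (6.4), $y\in\Sigma$.

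$3^\circ$. *The density.* For $(a,y)\in B\times\Sigma$, (6.1) and (6.4) give
$$\mathcal Q(v_a,w-w^*)=-\sum_pu_a(x_p)\,\mathcal Q(\chi_p,w-w^*)+o(1)=o(1).$$
By Lemma 5.1, $H(T(a,y))=H(y)+\varphi(a)+o(1)$, where
$$\varphi(a)=\tfrac\beta2\mathcal Q(v_a,v_a)+\beta\mathcal Q(v_a,w^*)+\mathcal L(v_a).$$
The Hessian bound follows from $\mathcal Q(v_a,v_a)\ge(1-\kappa)\mathcal Q_0(\Pi_Mv_a,\Pi_Mv_a)$. ∎

### 6.3 Conclusion

Let $m_1\propto e^{-\varphi-\bar a^2}$ on $B$, with mean $a^*$, and let $m_2\propto e^{-H}$ on $\Sigma$. For $R\ge1$ put
$$B_R=\{a\in B:\ \|\Pi_n(a-a^*)\|\le Rn^2\text{ for }1\le n\le M\}.$$
The Poincaré inequality for $m_1$ gives $m_1(\|\Pi_n(a-a^*)\|^2)\le Cn$. Hence $m_1(B\setminus B_R)\le C/R^2$.

Take $R$ large, and let $m$ be the image under $T$ of $m_1(\cdot\,|B_R)\otimes m_2$. Let $\mathcal A$ be the set of configurations in $\Omega$ covered by $T(B_R\times\Sigma)$. By Proposition 6.1,
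$$\mu(\mathcal A^c)\le C/R^2+o(1),\qquad C^{-1}\mathbf 1_{\mathcal A}\,\mu\le m\le C\mu.$$
We prove (4.3) for $m$ by treating the two factors separately.

*The high frequencies.* By Lemma 3.2(1), Proposition 3.1 and the Holley–Stroock perturbation lemma [3], $m_2$ satisfies a logarithmic Sobolev inequality for $\|\cdot\|_*$ with constant $e^{CS}$. A tangent vector $\dot y$ to $\Sigma$ has $\Pi_M\dot y=0$. By Lemma 3.2(3), its image under $DT$ has squared length at most $CN^{-1}M^{-c}\|\dot y\|_*^2$. By the choice of $M$, we have $e^{CS}M^{-c}\le(\log N)^{-2}$.

*The low frequencies.* The image of $\dot a$ under $DT$ is $(v_{\dot a}(y_i))_i$. We have $|v_{\dot a}|\le|u_{\dot a}|$ and $\Pi_nu_{\dot a}=\Pi_n\dot a$ for $n\le M$. By Lemma 3.2(3), and the same Hausdorff–Young estimate for $u_{\dot a}$, the squared length of this image is at most
$$CN^{-1}\big(n^{-c}\|\dot a\|^2+\|\Pi_n\dot a\|^2\big),\qquad1\le n\le M.$$
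Apply Lemma 4.2 on $B_R$ with $\mathfrak q_1=c\|\cdot\|^2$ and $\mathfrak q_2=n\|\Pi_n\cdot\|^2$, for which $\Delta=R^2n^5$.

Entropy is subadditive on products, so for $1\le n\le M$,
$$\operatorname{Ent}_m(g^2)\le\frac CN\big(n^{-c}+(\log N)^{-2}\big)\mathcal E(g)+2R^2n^5\,m(g^2).$$
Taking $\mathfrak q_2=0$ instead gives $\operatorname{Ent}_m(g^2)\le CN^{-1}\mathcal E(g)$.

By (a), we may take $T_0=C/N$. For $2^j<N^4$, let $n$ be the largest integer in $[1,M]$ with $8R^2n^5\le2^j$, and use (b). For the boundedly many small $j$ where this is not possible, use (c). This gives
$$T_j\le\frac{C_R}N\big(2^{-cj}+(\log N)^{-2}\big)\qquad\text{for }2^j<N^4.$$
For $2^j\ge N^4$ we use (4.4), which applies because $\mathcal A\subset\Omega$. Hence $\mathcal T\le C_R/N$, and Lemma 4.1 yields
$$\mathrm{TV}_N(t/N)\le C/R^2+C_R\,t^{-1/2}+o(1).$$
Choose $R$ and then $t$ large. This completes the proof of Theorem 1.1. ∎
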